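\documentclass[reqno,11pt]{amsart}
\usepackage[utf8]{inputenc}
\usepackage[margin=2.5cm]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\usepackage[colorlinks=true]{hyperref}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\K}{\mathbb K}
\newcommand{\eps}{\varepsilon}
\newcommand{\cX}{\mathcal X}
\newcommand{\cS}{\mathcal S}
\newcommand{\cF}{\mathcal F}
\newcommand{\cN}{\mathcal N}
\newcommand{\sC}{\mathsf C}
\newcommand{\sG}{\mathsf G}
\newcommand{\sH}{\mathsf H}
\newcommand{\se}{\mathsf e}
\newcommand{\reach}{\rightsquigarrow}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\Span}{span}
\DeclareMathOperator{\sinc}{sinc}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}{Proposition}[section]
\theoremstyle{definition}
\newtheorem{definition}{Definition}[section]
\theoremstyle{remark}
\newtheorem{remark}{Remark}[section]
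\numberwithin{equation}{section}

\begin{document}
\title[Saturation by a single function]{Saturation on compact manifolds by a single function, and nonlinear PDEs with one scalar control}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Buffe, Duca and Parada showed that the power saturation of finitely many smooth functions on a closed manifold, one of them constant, is dense in all Sobolev spaces exactly when the functions embed the manifold. In dimension $d$, their controllability results therefore use at least $d+2$ profiles. We add two operations, which come from the elliptic part of the equation, and prove that one generic function is then saturating. It follows that the Schr\"odinger, Klein--Gordon and parabolic equations with an odd power nonlinearity are small-time approximately controllable by one real scalar control, on every closed connected manifold. The same holds under Neumann and Dirichlet conditions in a range of Sobolev spaces. For even powers on closed manifolds, one control suffices for the Schr\"odinger equation and two for the other equations.
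\end{abstract}
\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction and main results}

We ask how many smooth functions are needed to generate a dense space, using only operations that a forced nonlinear PDE can perform in small time. Let $p\ge2$ be an integer. The power saturation of a family of functions is obtained by repeatedly taking $p$-th powers and linear combinations. On a closed manifold of dimension $d$, Buffe, Duca and Parada \cite[Theorem 1.1 and Proposition 2.1]{BDP} proved that the power saturation of $1,V_1,\dots,V_k$ is dense in every Sobolev space if and only if $(V_1,\dots,V_k)$ is an embedding. This requires at least $d+2$ functions. Under Dirichlet conditions and for $d\ge2$, they proved that no finite family is saturating in $H^s$ when $s>3/2$ \cite[Proposition 2.2]{BDP}.

We show that these restrictions belong to the operation $f\mapsto f^p$ and not to the equations. Once the linear part of the equation is used as well, one function is enough, whatever the dimension and the topology.

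Throughout, $(M,g)$ is a smooth compact connected Riemannian manifold of dimension $d\ge1$, and
\[A:=P(-\Delta_g)+W,\]
where $W\in C^\infty(M;\R)$ and $P$ is a real polynomial of degree $n\ge1$ with leading coefficient $a>0$. The spaces $C^\infty(M)$ and $C_c^\infty(\cdot)$ consist of real-valued functions. We write $H^r_A$ for the Sobolev scale normed by $\|(A+C_0)^{r/2n}\cdot\|_{L^2}$, with $C_0$ a large constant.

\subsection{Density of saturations: closed manifolds}
Let $\partial M=\emptyset$, so that $H_A^r=H^r(M)$, and fix $r\ge0$.

\begin{definition}[Elliptic saturation]
A subspace $H\subset C^\infty(M)$ is \emph{saturated} if it is closed in $C^\infty(M)$ for the $H^r$ norm and has the following properties.
\begin{itemize}
\item[(S1)] If $\psi\in H$, then $\psi^p\in H$.
\item[(S2)] If $\varphi,\psi\in H$ and $d\varphi\ne0$ on $\supp\psi$, then $(|\nabla\varphi|^{-2n}\psi)^p\in H$.
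\item[(S3)] If $\zeta\,C^\infty(M)\subset H$, then $A\zeta\in H$.
\end{itemize}
The \emph{elliptic saturation} $\mathsf S_r(V)$ of a function $V$ is the smallest saturated space containing $V$.
\end{definition}

Property (S1) is the operation of \cite{BDP}. In (S2), the function $|\nabla\varphi|^{-2n}\psi$ is, up to a constant, the amplitude of the response of $A$ to the oscillating force $\psi\cos(\varphi/\mu)$, for $\mu$ small. Property (S3) applies $A$ to the ideals contained in $H$.

Given $V>0$, let $X=\nabla V$, regarded as a derivation, and let $\Omega_V$ be the set of points at which $V$ takes a regular value. We call $V$ \emph{observable} if it is a Morse function and the functions $V,XV,X^2V,\dots$ separate the points and the tangent vectors of $\Omega_V$. This condition involves only $V$ and $g$.

\begin{theorem}[Density of the saturation of one function]\label{th:density}
Let $\partial M=\emptyset$.
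\begin{enumerate}
\item The observable functions contain a dense $G_\delta$ subset of $C^\infty(M;(0,\infty))$.
\item If $V$ is observable, then $\mathsf S_r(V)=C^\infty(M)$ for all $p$, $A$ and $r$. In particular, $\mathsf S_r(V)$ is dense in $H^r(M;\R)$.
\end{enumerate}
\end{theorem}

The proof is in Section \ref{sec:density}. It shows that almost every positive polynomial of degree at most $4d+3$, in the coordinates of a fixed embedding of $M$, is observable. As in \cite{BDP}, we rely on the following result \cite{Nachbin}.

\begin{theorem}[Nachbin]\label{th:nachbin}
Let $\Omega$ be a smooth manifold without boundary. A unital subalgebra of $C^\infty(\Omega)$ that separates points and tangent vectors is dense for the uniform convergence of all derivatives on compact sets.
\end{theorem}

\subsection{Density of saturations: manifolds with boundary}
When $\partial M\ne\emptyset$, we take $A=-\Delta_g+W$ with the Dirichlet or the Neumann condition, and we assume
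\begin{equation}\label{eq:range}
\tfrac12<r<\tfrac92\ \text{ (Dirichlet)},\qquad \tfrac12<r<\tfrac72\ \text{ (Neumann)},\qquad r-\tfrac12\notin\mathbb Z.
\end{equation}
Then $H^r_A$ is the closed subspace of $H^r(M)$ defined by those of the boundary conditions $u=0$, $\Delta_gu=0$ (Dirichlet), or $\partial_\nu u=0$ (Neumann), whose traces are defined \cite{Grisvard,Seeley}.

Saturated spaces are now subspaces of $C^\infty(M)\cap H^r_A$, closed in this space for the $H^r$ norm. We require (S1) and (S2) only for functions that are flat at $\partial M$, with $\psi$ compactly supported in the interior $M^\circ$ in (S2). We require (S3) only when $A\zeta\in H^r_A$. Fix a boundary defining function $\rho$ and set $\omega=e^{-1/\rho}$. We use profiles $V=\omega v$ with $v\in C^\infty(M;(0,\infty))$, and define observability as before, on $M^\circ$.

\begin{theorem}[Density under boundary conditions]\label{th:density-bdry}
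The profile $V=\omega v$ is observable for all $v$ in a dense $G_\delta$ set. If it is observable and \eqref{eq:range} holds, then $\mathsf S_r(V)=C^\infty(M)\cap H^r_A$, which is dense in $H^r_A$.
\end{theorem}

\subsection{Applications to the control of nonlinear PDEs}
For $\kappa\in\R\setminus\{0\}$, consider
\begin{align}
-i\partial_tu+Au+\kappa|u|^{p-1}u&=\eta,\tag{NLS}\label{NLS}\\
\partial_t^2u+Au+\kappa u^p&=\eta,\tag{KG}\label{KG}\\
\partial_tu+Au+\kappa u^p&=\eta.\tag{P}\label{P}
\end{align}
In the first two equations, $A=-\Delta_g+W$. In the last two, $u$ is real. The phase space $\cX^s$ is $H^s_A\times H_A^{s-1}$ for \eqref{KG} and $H^s_A$ otherwise.

Let $E$ be a finite-dimensional real space of profiles. The equation is \emph{small-time approximately controllable} (STAC) with controls in $E$ if, for all $z_0,z_1\in\cX^s$ and $\eps>0$, there are $T\in(0,\eps)$ and $\eta\in L^\infty(0,T;E)$ such that the solution starting from $z_0$ exists on $[0,T]$ and ends within $\eps$ of $z_1$.

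\begin{theorem}[Closed manifolds]\label{th:control}
Let $\partial M=\emptyset$, let $V$ be observable, and let $s>d/2$.
\begin{enumerate}
\item If $p$ is odd, then \eqref{NLS}, \eqref{KG} and \eqref{P} are STAC with controls in $E=\R V$. The same holds for \eqref{NLS} if $p$ is even and $s<p-1$.
\item If $p$ is even, then \eqref{KG} is STAC with controls in $\Span\{1,V\}$, and \eqref{P} is STAC with controls in $\Span\{V,V^p\}$.
\end{enumerate}
\end{theorem}

\begin{theorem}[Manifolds with boundary]\label{th:control-bdry}
Let $\partial M\ne\emptyset$, let $V=\omega v$ be observable, and let $p$ be odd. Let $s>d/2$ satisfy \eqref{eq:range}. Then \eqref{NLS}, \eqref{KG} and \eqref{P}, with the Dirichlet or the Neumann condition, are STAC with controls in $\R V$.
\end{theorem}

Theorem \ref{th:control} covers every $p$ and $s$ of \cite[Theorems 1.5--1.7]{BDP}. For odd $p$, Theorem \ref{th:control-bdry} also enlarges the Neumann range $s<7/2-2/p$ of \cite[Theorem 4.1]{BDP}. Table \ref{tab} compares the numbers of controls; the value $1$ is of course optimal. Some hypothesis on $V$ is necessary: if a nontrivial isometry preserves $V$ and $W$, then invariant states remain invariant.

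\begin{table}[ht]
\centering\small
\begin{tabular}{lllll}
\hline
Equation&Boundary&$p$&Profiles in \cite{BDP}&Real controls here\\\hline
\eqref{NLS}&none&any&$\ge d+2$, complex controls&$1$\\
\eqref{KG}, \eqref{P}&none&odd&$\ge d+2$&$1$\\
\eqref{KG}, \eqref{P}&none&even&$\ge d+2$&$2$\\
\eqref{NLS}&Neumann&odd&$>d$, complex controls&$1$\\
\eqref{KG}, \eqref{P}&Neumann&odd&not treated&$1$\\
all three&Dirichlet&odd&obstruction to saturation&$1$\\\hline
\end{tabular}
\medskip
\caption{Number of controls for small-time approximate controllability.}\label{tab}
\end{table}

The generation of new directions by large, short controls is due to Agrachev and Sarychev \cite{AS05,AS06}, following the finite-dimensional work \cite{JK}; see \cite{GHM} for a general framework. On tori, it was applied to \eqref{NLS} in \cite{Sar} and to parabolic equations in \cite{Ner}. Dirichlet problems on an interval are treated in \cite{GHM,Shi}. The Stone--Weierstrass theorem was used to check H\"ormander's condition for reaction--diffusion equations in \cite{HM}. The closest work is \cite{BDP}, whose use of Nachbin's theorem and of realizable translations we follow.

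Squared gradients occur in bilinear control \cite{DN}, where saturation on general manifolds has been obtained from Nash embeddings \cite{BDPb}. With additive controls we obtain them by a different mechanism, a two-scale expansion as in homogenization \cite{BLP}. The main difficulty is to make this expansion work for data that are only in $H^s$. Our proof of (S3) follows a known principle: a linear bracket becomes available once the higher-order brackets can be compensated; see \cite{BP} for a recent form. The genericity proof adapts the observability arguments of Takens \cite{Takens} and Aeyels \cite{Aeyels} to the case where the output $V$ also determines the vector field.

\subsection{Open questions}
\begin{itemize}
\item For \eqref{KG} and \eqref{P} with even $p$, we do not know whether two controls can be reduced to one. A single profile that changes sign never suffices (Remark \ref{rem:even}).
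\item We do not treat even powers on manifolds with boundary, or the range $s\le d/2$ reached with Strichartz estimates in \cite[Section 5]{BDP}.
\item Observability is a sufficient condition. It would be interesting to characterize the profiles $V$ for which STAC holds.
\end{itemize}

\section{Density of saturation spaces}\label{sec:density}

We prove Theorems \ref{th:density} and \ref{th:density-bdry} together. If $M$ is closed, we put $\omega=1$ and $M^\circ=M$, and every smooth function counts as flat. Since $d\log V=\rho^{-2}d\rho+d\log v$, a profile has no critical points in $M^\circ$ near $\partial M$. Hence a Morse profile has finitely many critical points in $M^\circ$.

\subsection{Genericity}
\begin{proposition}\label{prop:generic}
For $v$ in a dense $G_\delta$ subset of $C^\infty(M;(0,\infty))$, the function $V=\omega v$ is Morse on $M^\circ$, and $\Phi=(X^kV)_{0\le k\le2d}$ is an injective immersion on $\{dV\ne0\}$.
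\end{proposition}
\begin{proof}
We have $XV=|dV|^2$. In local coordinates, for a tangent vector $\xi$,
\begin{align*}
X^kV&=2\,\partial^kV(X,\dots,X)+\text{a function of the $(k-1)$-jet of $V$},&&k\ge2,\\
\xi(X^kV)&=2\,\partial^{k+1}V(\xi,X,\dots,X)+\text{a function of $\xi$ and the $k$-jet of $V$},&&k\ge1.
\end{align*}
These formulas are triangular. So, when $d_xV\ne0$ and $\xi\ne0$, both $\Phi(x)$ and $d_x\Phi(\xi)$ are submersive functions of the $(2d+1)$-jet of $V$ at $x$, with values in $\R^{2d+1}$.

Embed $M$ in a Euclidean space, and let $\mathcal P$ be the space of polynomials of degree at most $4d+3$. By Hermite interpolation, their $(2d+1)$-jets at two distinct points can be prescribed independently. Fix $v_0\in C^\infty(M)$, and let $V=\omega(v_0+q)$, where $q\in\mathcal P$ and $v_0+q>0$. The sets
\begin{gather*}
\{(q,x,x'):x\ne x',\ d_xV\ne0,\ d_{x'}V\ne0,\ \Phi(x)=\Phi(x')\},\\
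\{(q,x,\xi):|\xi|=1,\ d_xV\ne0,\ d_x\Phi(\xi)=0\}
\end{gather*}
are submanifolds of dimensions $\dim\mathcal P-1$ and $\dim\mathcal P-2$. Their projections to $\mathcal P$ are therefore null. Moreover, $(q,x)\mapsto d_xV$ is transverse to the zero section, so $V$ is Morse for almost every $q$ by Sard's theorem. This proves density.

For $j\ge1$, restrict to points at distance at least $1/j$ from $\partial M$ and from each other. In the two conditions on $\Phi$, require also $|dV|\ge1/j$. By compactness, each of the three possible failures is then a closed condition on $v$. Thus the good set is a $G_\delta$.
\end{proof}

\subsection{Approximation away from the critical levels}
Set
\[\cF:=\{f(V):f\in C_c^\infty((0,\infty))\}.\]
If $M$ is closed, then $1,V\in\cF$. For all integers $j,l\ge1$,
\begin{equation}\label{eq:muntz}
\cF\subset\overline{\Span\{V^{j+kl}:k\ge0\}}^{\,C^\infty(M)}.
\end{equation}
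Indeed, $f(V)=V^jq(V^l)$ with $q(t)=t^{-j/l}f(t^{1/l})$ smooth, and $q$ can be approximated by polynomials together with its derivatives.

\begin{lemma}\label{lem:calculus}
Let $H$ be a subspace of $C^\infty(M)$ that is closed in the $C^\infty$ topology and satisfies (S1).
\begin{enumerate}[(a)]
\item If $V\in H$, then $\cF\subset H$.
\item Assume $\cF\subset H$. If $\varphi,\psi\in H$ are flat, $\supp\psi\subset M^\circ$ and $f\in C^\infty(\R)$, then $\psi f(\varphi)\in H$.
\end{enumerate}
\end{lemma}
\begin{proof}
By polarization, $H$ contains every product of $p$ of its flat elements. In (a), this gives $V^{1+k(p-1)}\in H$ for all $k$, and \eqref{eq:muntz} applies. In (b), take $\chi\in\cF$ equal to $1$ on $\supp\psi$. Then $\psi\varphi=\psi\varphi\chi^{p-2}\in H$, and by induction $\psi\varphi^k\in H$ for all $k$. It remains to approximate $f$ by polynomials.
\end{proof}

\begin{proposition}\label{prop:regular}
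Let $V$ be observable. Let $H\supset\cF$ be a subspace that is closed in the $C^\infty$ topology and satisfies (S1) and (S2). Then $C_c^\infty(\Omega_V)\subset H$.
\end{proposition}
\begin{proof}
Let $J\subset(0,\infty)$ be the open set of regular values of $V$. For $\chi\in C_c^\infty(J)$, the function $\chi(V)$ has compact support in $\Omega_V$. Define
\[\mathcal A:=\{b\in C^\infty(\Omega_V):\chi(V)b\in H\text{ for all }\chi\in C_c^\infty(J)\}.\]
By Lemma \ref{lem:calculus}, $\mathcal A$ is a unital algebra containing $V$. It is closed in $C^\infty(\Omega_V)$. By polynomial approximation, it therefore contains all real powers of its positive elements.

Let $b\in\mathcal A$ and $\chi\in C_c^\infty(J)$. Choose $\chi_1,\chi_2\in C_c^\infty(J)$ with $\chi_1=1$ near $\supp\chi$ and $\chi_2=1$ near $\supp\chi_1$. For small $|t|$, (S2) applies to $\psi=\chi_1(V)$ and $\varphi=\chi_2(V)(V+tb)$. Multiplying the result by $\chi(V)$, we obtain
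\[\chi(V)\,|\nabla(V+tb)|^{-2np}\in H.\]
At $t=0$, this shows that $|\nabla V|^{-2np}\in\mathcal A$. Differentiating at $t=0$ shows that $|\nabla V|^{-2np-2}Xb\in\mathcal A$. Hence $Xb\in\mathcal A$.

Thus $\mathcal A$ contains all the functions $X^kV$, and $\mathcal A=C^\infty(\Omega_V)$ by Theorem \ref{th:nachbin}. Finally, every $b\in C_c^\infty(\Omega_V)$ equals $\chi(V)b$ for some $\chi\in C_c^\infty(J)$.
\end{proof}

\subsection{The critical levels and the boundary}
\begin{proposition}\label{prop:critical}
Let $V$ be Morse. Let $H$ be a subspace of $C^\infty(M)\cap H^r_A$ that is closed for the $H^r$ norm, satisfies (S3) and contains $C_c^\infty(\Omega_V)$. Then $H=C^\infty(M)\cap H^r_A$.
\end{proposition}
\begin{proof}
\emph{Hypersurfaces.} Let $U\subset M^\circ$ be open, and let $\phi\in C^\infty(U)$ have no critical points. We claim that
\begin{equation}\label{eq:removal}
C_c^\infty(U\setminus\{\phi=0\})\subset H\quad\Longrightarrow\quad C_c^\infty(U)\subset H.
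\end{equation}
Set $I_k=\phi^kC_c^\infty(U)$. Cutting off the region $|\phi|\le\eps$ approximates each element of $I_k$ in $C^{k-1}$. So $I_k\subset H$ for $k$ large. Suppose that $I_{k+1}\subset H$. Given $f\in C_c^\infty(U)$, put $\zeta=\phi^{k+2n}|\nabla\phi|^{-2n}f$. Then $\zeta\,C^\infty(M)\subset I_{k+1}$, so $A\zeta\in H$ by (S3). Since
\begin{equation}\label{eq:descent}
A\zeta=(-1)^na\,\frac{(k+2n)!}{k!}\,\phi^kf\mod I_{k+1},
\end{equation}
we get $I_k\subset H$. Descending induction proves \eqref{eq:removal}.

Let $Z$ be the finite set of critical points of $V$ in $M^\circ$. For each value $c\in V(Z)$, apply \eqref{eq:removal} with $\phi=V-c$ and $U=\{|V-c|<\eps\}\setminus Z$, for small $\eps$. A partition of unity gives $C_c^\infty(M^\circ\setminus Z)\subset H$. Next apply \eqref{eq:removal} in a small chart centered at each point of $Z$, with $\phi$ a coordinate. This gives $C_c^\infty(M^\circ)\subset H$, and finishes the proof when $M$ is closed.

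\emph{The boundary.} Now set $I_k=\rho^kC^\infty(M)$. As above, $I_K\subset H$ for some large $K$. Let $j_0=1$ in the Dirichlet case and $j_0=0$ in the Neumann case. By \eqref{eq:range},
\[I_{j_0+2}\subset C^\infty(M)\cap H^r_A\subset I_{j_0}.\]
We prove that $I_j\cap H^r_A\subset H$ for all $j\ge j_0$, by descending induction. Let $\xi\in I_j\cap H^r_A$, with $j<K$. Using \eqref{eq:descent} near $\partial M$, with $\phi=\rho$ and $k=j,\dots,K-1$ in turn, we find $\zeta\in I_{j+2}$ such that $A\zeta-\xi\in I_K$. Then $A\zeta\in H^r_A$. Also $\zeta\,C^\infty(M)\subset I_{j+2}\subset H$, by the induction hypothesis. Hence $A\zeta\in H$, and so $\xi\in H$.
\end{proof}

\begin{proof}[Proof of Theorems \ref{th:density} and \ref{th:density-bdry}]
Genericity is Proposition \ref{prop:generic}. For the equalities, apply Lemma \ref{lem:calculus}(a) and Propositions \ref{prop:regular} and \ref{prop:critical} to $H=\mathsf S_r(V)$. This space contains the eigenfunctions of $A$, so it is dense in $H^r_A$.
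\end{proof}

\section{Controllability for odd nonlinearities}\label{sec:control}

We show that the directions realized by the controls form a saturated space. Manifolds with and without boundary are treated together.

\subsection{Realizable directions}
Write the three equations as
\begin{equation}\label{eq:main}
Lu+N(u)=\eta,\qquad L=c\,\partial_t^m+A,
\end{equation}
where $(c,m)=(-i,1)$, $(1,2)$ and $(1,1)$ for \eqref{NLS}, \eqref{KG} and \eqref{P} respectively. Let $\K=\C$ for \eqref{NLS}, and $\K=\R$ otherwise. The state $z$ is $u$ if $m=1$, and $(u,\partial_tu)$ if $m=2$. Put $\pi z=u$, and put $\iota\xi=\xi/c$ if $m=1$ and $\iota\xi=(0,\xi)$ if $m=2$. Solutions are defined by
\[z(t)=S(t)z(0)+\int_0^tS(t-t')\,\iota\big(\eta-N(u)\big)(t')\,dt',\]
where the linear flow $S$ is strongly continuous and satisfies $\|S(t)\|\le e^{Ct}$ on $\cX^0$ and on $\cX^s$.

In all cases of Theorems \ref{th:control} and \ref{th:control-bdry}, $N$ is Lipschitz on bounded subsets of $H^s_A$. On closed manifolds, this follows from the algebra property when $N$ is a polynomial in $u,\bar u$. For \eqref{NLS} with $p$ even and $d/2<s<p-1$, see \cite[Section 3.1]{BDP}. With boundary, we have $p\ge3$, and a product of $p$ elements of $H^s_A$ lies in $H^s_A$. Indeed, the Leibniz rule preserves the Neumann condition, and in the Dirichlet case each term of $\Delta_g(u_1\cdots u_p)$ contains an undifferentiated factor. So we have local well-posedness, continuous dependence on the data, and the usual blow-up alternative.

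Write $z_0\reach_Tz_1$ if, for every $\eps>0$, some control with values in $E$ steers $z_0$ to within $\eps$ of $z_1$ in a time less than $T+\eps$. By continuous dependence, $z_0\reach_Tz_1\reach_{T'}z_2$ implies $z_0\reach_{T+T'}z_2$. Also, if $z_0\reach_{T_j}z_j$ with $T_j\to T$ and $z_j\to z$, then $z_0\reach_Tz$. Hence
\[\sC:=\{\xi\in H^s_A:\ z\reach_0z+\ell\,\iota\xi\text{ for all }z\in\cX^s,\ \ell\ge0\}\]
is a closed convex cone. We set
\[\sG:=\sC\cap(-\sC),\qquad \sH:=\{\psi\in C^\infty(M):\K\psi\subset\sG\}.\]
The space $\sH$ is closed in $C^\infty(M)\cap H^s_A$ for the $H^s$ norm.

The next two lemmas are standard tools of the saturation method; compare \cite{AS05,GHM,BDP}.

\begin{lemma}[Short-time limit]\label{lem:limit}
Let $f_\delta,f:[0,1]\times H^s_A\to H^s_A$ be continuous, and Lipschitz in the second variable on bounded sets, uniformly in $\delta$ and in the first variable. Assume that $f_\delta\to f$ uniformly on bounded sets as $\delta\to0$. Let $Z$ solve $Z'(\tau)=\iota f(\tau,\pi Z(\tau))$ on $[0,1]$, and let $z_\delta\to Z(0)$. Then, for small $\delta$, the solution of
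\[Lw=\delta^{-1}f_\delta(t/\delta,w)\]
with initial state $z_\delta$ exists on $[0,\delta]$. Its state at time $\delta\tau$ converges to $Z(\tau)$, uniformly in $\tau$.
\end{lemma}
\begin{proof}
The state $Z_\delta(\tau)$ at time $\delta\tau$ satisfies
\[Z_\delta(\tau)=S(\delta\tau)z_\delta+\int_0^\tau S(\delta(\tau-\tau'))\,\iota f_\delta(\tau',\pi Z_\delta(\tau'))\,d\tau'.\]
As $t\to0$, $S(t)\to I$ uniformly on compact sets. Thus, as long as $\|Z_\delta-Z\|\le1$, we have $\|Z_\delta(\tau)-Z(\tau)\|\le o(1)+C\int_0^\tau\|Z_\delta-Z\|$. Gronwall's lemma concludes the proof.
\end{proof}

Applied to the constant control $\xi/\delta$, the lemma shows that $E\subset\sG$.

\begin{lemma}[Extension of the control space]\label{lem:extension}
If $z$ solves \eqref{eq:main} on $[0,T]$ with $\eta\in C([0,T];\sG)$, then $z(0)\reach_Tz(T)$.
\end{lemma}
\begin{proof}
Let $\tau=T/K$, and let $\mathcal R_\tau$ be the unforced flow. Define $z_0=z(0)$ and
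\[z_{j+1}=\mathcal R_\tau z_j+\iota\int_{j\tau}^{(j+1)\tau}\eta\,dt,\]
so that $z_j\reach_\tau z_{j+1}$. Since $\eta$ has compact range, Duhamel's formula shows that the states $z(j\tau)$ satisfy the same recursion up to an error $o(\tau)$, uniformly in $j$. For small $\tau$, the map $\mathcal R_\tau$ is $e^{C\tau}$-Lipschitz on a fixed ball containing a neighborhood of the trajectory. By induction, $\|z_j-z(j\tau)\|\le je^{CT}o(\tau)$. Hence $z_K\to z(T)$ as $K\to\infty$.
\end{proof}

\subsection{Powers and ideals}
\begin{lemma}\label{lem:kicks}
The following assertions hold.
\begin{enumerate}[(a)]
\item If $\psi\in\sG$ and $A\psi\in H^s_A$, then $-N(\psi/c)\in\sC$.
\item The space $\sH$ satisfies (S3).
\item If $\sH=C^\infty(M)\cap H^s_A$, then \eqref{eq:main} is STAC.
\end{enumerate}
\end{lemma}
\begin{proof}
(a) This is the nonlinear kick of \cite{BDP}. Take $0\le\beta\in C_c^\infty((0,1))$ and $\lambda=\delta^{-1/p}$. Write $u=w+\lambda\beta(t/\delta)\psi/c$, and use the force $\lambda\,\partial_t^m[\beta(t/\delta)]\psi\in\sG$. By homogeneity, $w$ solves the equation of Lemma \ref{lem:limit} with
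\[f_\delta(\tau,w)=-N(w/\lambda+\beta\psi/c)-\delta\lambda\beta A\psi/c\longrightarrow-\beta^pN(\psi/c).\]
Since $\int\beta^p$ is an arbitrary positive number, Lemma \ref{lem:extension} gives the claim.

(b) Assume that $\zeta\,C^\infty(M)\subset\sH$ and $A\zeta\in H^s_A$. Let $\gamma\in\K$, take $\beta\in C_c^\infty((0,1))$ with $\int\beta=1$, and put $\zeta_\delta=\gamma\delta^{-1}\beta(t/\delta)\zeta$. Let $w$ solve $Lw+N(w)=-A\zeta_\delta$ with initial state $z_0$. By Lemma \ref{lem:limit}, its state at time $\delta$ tends to $z_0-\iota\gamma A\zeta$. The function $w+\zeta_\delta$ has the same initial and final states, and it solves \eqref{eq:main} with
\[\eta=c\,\partial_t^m\zeta_\delta+N(w+\zeta_\delta)-N(w).\]
By Lemma \ref{lem:extension}, it suffices to check that $\eta(t)\in\sG$.

Since $\sG$ is closed, it contains $\zeta H^s(M;\K)$. If $w(t)$ is smooth, the fundamental theorem of calculus gives $N(w+\zeta_\delta)-N(w)=\zeta q$ with $q\in H^s(M;\K)$. Indeed, $q$ is smooth if $N$ is a polynomial, and $q\in C^{p-2,1}\subset H^s$ otherwise. The general case follows from the density of smooth functions in $H^s_A$ and the continuity of $N$.

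(c) We have $\sG=H^s_A$, which settles the case $m=1$. If $m=2$, a dense set of velocity translations is available. To translate the position by a finite sum $\psi$ of eigenfunctions, take $\beta$ equal to $0$ near $0$ and to $1$ near $1$. Write $u=w+\beta(t/\delta)\psi$, and use the force $\delta^{-2}\beta''(t/\delta)\psi$. Lemma \ref{lem:limit} applies to $w$ with $f=0$. Hence $z_0\reach_0z_0+(\psi,0)$.
\end{proof}

\subsection{The high-frequency kick}
\begin{proposition}\label{prop:hf}
Assume that $\sC=-\sC$, that $\cF\subset\sH$, and that $\sH$ satisfies (S1). Then $\sH$ satisfies (S2).
\end{proposition}
\begin{proof}
Let $\varphi,\psi\in\sH$ be as in (S2). Brackets $\langle\cdot\rangle$ denote the mean over $\theta\in\R/2\pi\mathbb Z$. Put
\[b=\frac{\psi}{a|\nabla\varphi|^{2n}},\qquad F(\theta)=\cos\theta+\cos2\theta.\]
Then $\langle F\rangle=0$ and $\langle F^p\rangle>0$. Rescaling $\psi$, we may assume that $|bF|\le1/4$. Fix $\ell>0$ and a nonzero $\beta\in C_c^\infty((0,1);[0,1])$.

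If $N$ is a polynomial, set $\se=0$ and $\cN=N$. Otherwise $M$ is closed and $1\in\sH$. In that case we work near a large constant, to avoid the singularity of $N$ at $0$: we set $\se=1$, and let $\cN$ be a smooth function on $\C$ equal to $N(1+y)-N(1)$ for $|y|\le1/2$. In both cases, put $N_\lambda(u)=\lambda^p\cN(u/\lambda)$.

\medskip\noindent\emph{Step 1. Scales and reduction.}
Choose $\alpha\in(0,1)$ so close to $1$ that $(1-\alpha)s<2n\alpha/(mp)$. Then choose $\sigma$ with $2n\alpha/m<\sigma<2n/m$. For small $\mu>0$, set
\[h=\mu^\alpha,\qquad\delta=\mu^\sigma,\qquad\lambda=(\ell/\delta)^{1/p}.\]
There is a positive power $\eps$ of $\mu$ such that
\begin{equation}\label{eq:scales}
\frac\mu h+\frac{\mu^{2n}}{\delta^m}+\frac{\delta^m}{h^{2n}}+\frac1\lambda\Big(\frac h\mu\Big)^s=O(\eps).
\end{equation}
In particular, $\mu^{2n}\lambda^{p-1}\le\delta^m\lambda^{p-1}\le\ell/\lambda=O(\eps)$. Consider the equation
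\begin{equation}\label{eq:osc}
Lu+N_\lambda(u)+\lambda A\se=\eta_\mu,\qquad \eta_\mu=\lambda\mu^{-2n}\beta(t/\delta)\,\psi\,\big((-\partial_\theta^2)^nF\big)(\varphi/\mu).
\end{equation}
By Lemma \ref{lem:calculus}(b), $\eta_\mu(t)\in\sH$.

\smallskip
\emph{Claim.} For every $z_0\in\cX^s$ and all small $\mu$, the solution of \eqref{eq:osc} starting from $z_0$ exists on $[0,\delta]$ and satisfies $|u|\le\lambda/2$. Its final state converges in $\cX^s$, as $\mu\to0$, to
\[z_0-\ell\,\iota\xi,\qquad\text{where}\quad\xi=\int_0^1\big\langle\cN(\beta(\tau)bF)\big\rangle\,d\tau.\]

\smallskip
Assume the claim. The function $\lambda\se+u$ solves \eqref{eq:main} with the force $\eta_\mu+N(\lambda\se)\in\sH$, and the translations by $\pm\lambda\se$ are realizable. By Lemma \ref{lem:extension}, $-\xi\in\sC=\sG$. For \eqref{NLS}, we may multiply $\lambda\se+u$ and the force by any complex number of modulus one, so $\C\xi\subset\sG$. Thus $\xi\in\sH$ in every case.

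Now replace $\psi$ by $\gamma\psi$, with $|\gamma|\le1$. Then $\xi$ is a polynomial of degree $p$ in $\gamma$, whose leading coefficient is $\kappa\langle F^p\rangle\big(\int\beta^p\big)b^p$. Hence $b^p\in\sH$, which is (S2). It remains to prove the claim.

\medskip\noindent\emph{Step 2. A smooth background.}
Let $\cS$ be the class of families $Y=Y_\mu(\tau,x,\theta)$, smooth on $[0,1]\times M\times\R/2\pi\mathbb Z$, such that
\[\sup_{\tau,\theta}\|\partial_\tau^j\partial_\theta^lY\|_{H^{s+k}}\le C_{jkl}\,h^{-k}\qquad\text{for all integers }j,k,l\ge0.\]
Since $s>d/2$, the tame product and composition estimates \cite[Chapter 13]{Taylor} show that $\cS$ is an algebra, stable under composition with smooth functions. A differential operator of order $k$ in $x$ maps $\cS$ into $h^{-k}\cS$.

Let $\Pi$ be the spectral projector of $A$ on $(-\infty,h^{-2n}]$. Let $w$ solve the finite-dimensional system
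\[Lw+\Pi\big(N_\lambda(w)+\lambda A\se\big)=0\]
with initial state $\Pi z_0$. On bounded subsets of $H^s_A$, the map $N_\lambda(\cdot)+\lambda A\se$ and its Lipschitz constant are $O(\lambda^{p-1})$, and $\delta\lambda^{p-1}\to0$. By Lemma \ref{lem:limit}, $w$ exists on $[0,\delta]$, and its state converges to $z_0$ uniformly on this interval.

We check that $w(\delta\tau)\in\cS$. Put $w_j=\partial_\tau^j[w(\delta\tau)]$. Then $w_0$ is bounded in $H^s_A$. If $m=2$, so is $w_1$, because $\|w_1\|_{H^s_A}\le C\delta h^{-1}\|\partial_tw\|_{H^{s-1}_A}$. Moreover,
\[c\,w_{j+m}=-\delta^mAw_j-\delta^m\,\Pi\,\partial_\tau^j\big(N_\lambda(w_0)+\lambda A\se\big).\]
If $w_0,\dots,w_j$ are bounded in $H^s_A$, the last derivative is $O(\lambda^{p-1})$ in $H^s_A$, by the chain rule. By \eqref{eq:scales} and induction, all the $w_j$ are bounded in $H^s_A$. They lie in the range of $\Pi$, so elliptic regularity gives $\|w_j\|_{H^{s+k}}\le Ch^{-k}$.

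\medskip\noindent\emph{Step 3. The oscillating profile.}
We look for an approximate solution $w+U$, where
\[U(t,x)=\lambda Y(t/\delta,x,\varphi(x)/\mu),\]
and $Y\in\cS$ is supported in $\{x\in\supp\psi\}$. On profiles, $A$ acts as
\[A_\mu=A+\sum_{j=1}^{2n}\mu^{-j}A_j\partial_\theta^j,\]
where $A_j$ is a differential operator in $x$ of order at most $2n-j$. The last term is $\mu^{-2n}Q$, with $Q=a|\nabla\varphi|^{2n}(-\partial_\theta^2)^n$. The operator $Q$ is invertible on the mean-zero elements of $\cS$ with the above support. Also, $\mu^{2n}A_\mu-Q$ maps $\cS$ into $\eps\cS$.

Put $Y_0=\beta bF$ and $\mathcal M(Y)=\cN(w/\lambda+Y)-\cN(w/\lambda)$. The error of $w+U$ in \eqref{eq:osc} is
\begin{equation}\label{eq:error}
\mathsf f=(I-\Pi)\big(N_\lambda(w)+\lambda A\se\big)+\lambda\,\mathcal E(Y)\big|_{\theta=\varphi/\mu},
\end{equation}
where
\[\mathcal E(Y)=c\,\delta^{-m}\partial_\tau^mY+A_\mu Y+\lambda^{p-1}\mathcal M(Y)-\mu^{-2n}QY_0.\]
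Write $\widetilde Y=Y-\langle Y\rangle$, and let $\mathcal I$ denote integration in $\tau$ from $0$. Define recursively
\begin{align*}
\widetilde Y_{k+1}&=Y_0-Q^{-1}\Big[c\,\mu^{2n}\delta^{-m}\partial_\tau^m\widetilde Y_k+(\mu^{2n}A_\mu-Q)\widetilde Y_k+\mu^{2n}\lambda^{p-1}\widetilde{\mathcal M(Y_k)}\Big],\\
\langle Y_{k+1}\rangle&=-c^{-1}\delta^m\,\mathcal I^m\Big[A\langle Y_k\rangle+\lambda^{p-1}\langle\mathcal M(Y_k)\rangle\Big].
\end{align*}
If $Y,Y'\in\cS$ and $Y-Y'\in\eps^k\cS$, then $\mathcal M(Y)-\mathcal M(Y')\in\eps^k\cS$. So \eqref{eq:scales} gives $Y_{k+1}-Y_k\in\eps^{k+1}\cS$, by induction. Therefore
\begin{equation}\label{eq:residual}
\mathcal E(Y_k)=\mu^{-2n}Q(\widetilde Y_k-\widetilde Y_{k+1})+c\,\delta^{-m}\partial_\tau^m\langle Y_k-Y_{k+1}\rangle\in\mu^{-2n}\eps^{k+1}\cS.
\end{equation}

By induction, $Y_k$ is supported in $\{x\in\supp\psi\}$ and vanishes near $\tau=0$. Moreover, $\widetilde Y_k=0$ for $\tau\notin\supp\beta$, because $\mathcal M(Y)$ is independent of $\theta$ wherever $Y$ is. Thus \emph{the oscillations have disappeared exactly near $\tau=1$}.

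Since $\delta\lambda^p=\ell$, the mean satisfies
\[\lambda\langle Y_{k+1}\rangle=-c^{-1}\mathcal I^m\Big[\delta^mA\,\lambda\langle Y_k\rangle+\ell\delta^{m-1}\langle\mathcal M(Y_k)\rangle\Big].\]
We have $\langle Y_0\rangle=0$ and $\mathcal M(Y_k)-\cN(Y_0)\in\eps\cS$, and $\delta^mA$ maps $\cS$ into $\eps\cS$. Hence, for $k\ge1$,
\[\lambda\langle Y_k\rangle+c^{-1}\ell\delta^{m-1}\,\mathcal I^m\langle\cN(Y_0)\rangle\in\eps\,\delta^{m-1}\cS.\]
So the state of $U$ at time $\delta$ converges in $\cX^s$ to $-\ell\,\iota\xi$. For $m=2$, this says that $U(\delta)\to0$ and $\partial_tU(\delta)\to-\ell\xi$.

\medskip\noindent\emph{Step 4. The remainder.}
For $\varsigma\in\{h,\mu\}$, set
\[|f|_\varsigma=\|f\|_{H^s}+\varsigma^{-s}\|f\|_{L^2},\qquad \|z\|_h=\|z\|_{\cX^s}+h^{-s}\|z\|_{\cX^0}.\]
Then $|f|_h\le|f|_\mu\le(h/\mu)^s|f|_h$. Since $H^{s+j}\subset C^j$ and $\mu\le h$, every $Y\in\cS$ satisfies
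\begin{equation}\label{eq:Cj}
\|Y(\tau,\cdot,\varphi/\mu)\|_{C^j}\le C_j\mu^{-j},\qquad j\ge0.
\end{equation}
Fix $k$ so large that, by \eqref{eq:residual} and \eqref{eq:Cj}, the last term of \eqref{eq:error} is $O(1)$ in $|\cdot|_h$ for $Y=Y_k$. This term is compactly supported in $M^\circ$, so it lies in $H^s_A$. By the definition of $\Pi$,
\[|(I-\Pi)f|_h\le C\|f\|_{H^s_A},\qquad\|(I-\Pi)z_0\|_h\le C\|(I-\Pi)z_0\|_{\cX^s}\to0.\]
In particular, $|\mathsf f|_h\le C\lambda^{p-1}$.

Write the solution of \eqref{eq:osc} as $u=w+U+R$, and set $B=(w+U)/\lambda$. Then $R$ has initial state $(I-\Pi)z_0$, and
\[LR=-D-\mathsf f,\qquad D=\lambda^p\big(\cN(B+R/\lambda)-\cN(B)\big).\]
We claim that, when $\|R\|_{H^s}$ is bounded,
\begin{equation}\label{eq:D}
|D|_h\le C\lambda^{p-1}(h/\mu)^s|R|_h+C.
\end{equation}
Multiplication by a function with the bounds \eqref{eq:Cj} is bounded for $|\cdot|_\mu$, uniformly in $\mu$. This follows from the Leibniz rule for integer exponents, and from interpolation for the others. The functions $\cN^{(j)}(B)$ have these bounds. Also, a monomial of degree $j\ge1$ in $R,\bar R$ has $|\cdot|_\mu$ norm at most $C|R|_\mu$. Hence each term $\lambda^{p-j}\cN^{(j)}(B)[R,\dots,R]/j!$ in the Taylor expansion of $D$ satisfies \eqref{eq:D}. If $\cN$ is a polynomial, this proves \eqref{eq:D}. Otherwise, the tame composition estimate bounds the Taylor remainder of order $j$ in $H^s$ by $C\lambda^{p-j}\mu^{-s}$. As $\lambda$ is a negative power of $\mu$, this remainder is $O(1)$ in $|\cdot|_h$ for $j$ large, and \eqref{eq:D} follows again.

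Let $Z$ be the state of $R$. As long as $t\le\delta$ and $\|Z\|_h\le1$ on $[0,t]$, Duhamel's formula in $\cX^s$ and in $\cX^0$ gives
\[\|Z(t)\|_h\le o(1)+C\delta\lambda^{p-1}+C\delta\lambda^{p-1}(h/\mu)^s\sup_{[0,t]}\|Z\|_h.\]
By \eqref{eq:scales}, $\delta\lambda^{p-1}(h/\mu)^s=O(\eps)$. A continuity argument and the blow-up alternative show that $u$ exists on $[0,\delta]$ and that $\sup_{[0,\delta]}\|Z\|_h\to0$. Finally, $|u|/\lambda\le\sup|Y_0|+o(1)\le1/2$. Together with Steps 2 and 3, this proves the claim.
\end{proof}

\subsection{Conclusion}\label{sec:conclusion}
\begin{proof}[Proof of Theorem \ref{th:control}(1) and Theorem \ref{th:control-bdry}]
Here $N$ is odd, so the symmetry $(u,\eta)\mapsto(-u,-\eta)$ gives $\sC=-\sC$. We first check that $\sH$ satisfies (S1) and contains $\cF$.

For \eqref{KG} and \eqref{P}, Lemma \ref{lem:kicks}(a) gives (S1). Since $V\in\sH$, Lemma \ref{lem:calculus}(a) gives $\cF\subset\sH$.

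For \eqref{NLS}, Lemma \ref{lem:kicks}(a) says that $i|\psi|^{p-1}\psi\in\sG$ for every smooth flat $\psi\in\sG$. We may differentiate this expression at $\psi=V$, because either $N$ is a polynomial or $\min V>0$. For real, smooth, flat $\psi$, we obtain
\[\psi\in\sG\ \Longrightarrow\ iV^{p-1}\psi\in\sG,\qquad\qquad i\psi\in\sG\ \Longrightarrow\ V^{p-1}\psi\in\sG.\]
So $\sG$ contains $V^{1+2k(p-1)}$ and $iV^{p+2k(p-1)}$ for all $k\ge0$. By \eqref{eq:muntz}, $\cF\subset\sH$. Next, if $\psi\in\sH$ is flat, applying Lemma \ref{lem:kicks}(a) to the complex multiples of $\psi$ gives $\C\,|\psi|^{p-1}\psi\subset\sG$. For odd $p$, this is (S1). For even $p$, it gives $(V+\gamma\psi)^p\in\sH$ for small real $\gamma$, and (S1) follows by taking the coefficient of $\gamma^p$.

By Proposition \ref{prop:hf} and Lemma \ref{lem:kicks}(b), $\sH$ also satisfies (S2) and (S3). Propositions \ref{prop:regular} and \ref{prop:critical} give $\sH=C^\infty(M)\cap H^s_A$. We conclude by Lemma \ref{lem:kicks}(c).
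\end{proof}

\section{Controllability for even powers}

In this section, $M$ is closed, $p$ is even, and the equation is \eqref{KG} or \eqref{P}. The kicks now have only one sign. To recover the other sign, we use that the linearization of $u^p$ is odd, so that additive controls can imitate bilinear ones. For a positive smooth function $\varphi$, set
\[y_\varphi=-\frac{A\varphi}{2\kappa\varphi}\quad\text{if }p=2,\qquad y_\varphi=0\quad\text{if }p\ge4.\]
We write $y_*$ for $y_\varphi$ with $\varphi=1$.

\begin{lemma}[Bilinear kick]\label{lem:bilinear}
Let $\varphi>0$, with $\varphi,\varphi^p\in\sH$. Then $z\reach_0\Psi_{\varphi,\ell}(z)$ for all $z\in\cX^s$ and $\ell\in\R$, where
\begin{align*}
\Psi_{\varphi,\ell}(u,v)&=\big(u,\,v-\ell\varphi^{p-1}(u-y_\varphi)\big)&&\text{for \eqref{KG}},\\
\Psi_{\varphi,\ell}(u)&=y_\varphi+e^{-\ell\varphi^{p-1}}(u-y_\varphi)&&\text{for \eqref{P}}.
\end{align*}
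\end{lemma}
\begin{proof}
As $p-1$ is odd, there is $\beta\in C_c^\infty((0,1))$ with $\kappa p\int\beta^{p-1}=\ell$. Put $\zeta=\delta^{-1/(p-1)}\beta(t/\delta)\varphi$. Write $u=w+\zeta$, and use the force $\partial_t^m\zeta+N(\zeta)\in\sG$. Then
\[Lw=-A\zeta-N(w+\zeta)+N(\zeta).\]
Lemma \ref{lem:limit} applies with $f(\tau,w)=-\kappa p\,\beta^{p-1}\varphi^{p-1}(w-y_\varphi)$. The limit equation has time-one map $\Psi_{\varphi,\ell}$, and Lemma \ref{lem:extension} concludes the proof.
\end{proof}

\subsection{Klein--Gordon equation}
\begin{proof}[Proof of Theorem \ref{th:control}(2) for \eqref{KG}]
Here $1\in E$. In the variables $q=u-y_*$ and $v=\partial_tu$, we show that
\begin{equation}\label{eq:flip}
(q_0,v_0)\reach_0(-q_0,-v_0).
\end{equation}
Apply $\Psi_{1,2/\delta}$, evolve freely for a time $\delta$, and apply $\Psi_{1,2/\delta}$ again. Let $\Lambda=(1-\Delta_g)^{1/2}$. During the free evolution, $q$ has data $(q_0,v_0-2q_0/\delta)$ and solves
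\[\partial_t^2q+\Lambda^2q=(1-W)q-Ay_*-N(q+y_*).\]
The solution of the homogeneous equation is bounded in $C([0,\delta];H^s)$, uniformly in $\delta$. A fixed point argument in this space shows that $q$ exists on $[0,\delta]$ and is also bounded. The Duhamel terms are $O(\delta^2)$ for $q$ and $O(\delta)$ for $\partial_tq$, both in $H^s$. With $\vartheta=\delta\Lambda$ and $\sinc\vartheta=\vartheta^{-1}\sin\vartheta$, the final state is therefore
\begin{align*}
q^+&=(\cos\vartheta-2\sinc\vartheta)\,q_0+\Lambda^{-1}\sin\vartheta\,v_0+O(\delta^2),\\
v^+&=\Big(4\,\frac{\sinc\vartheta-\cos\vartheta}{\vartheta}-\sin\vartheta\Big)\Lambda q_0+(\cos\vartheta-2\sinc\vartheta)\,v_0+O(\delta).
\end{align*}
All the functions of $\vartheta$ here are bounded on $(0,\infty)$. By dominated convergence, $(q^+,v^+)\to(-q_0,-v_0)$ in $\cX^s$. This proves \eqref{eq:flip}.

Conjugating a translation by this reflection reverses it, so $\sC=-\sC$. This is the only consequence of oddness used for \eqref{KG} in Section \ref{sec:conclusion}. The rest of that proof applies unchanged.
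\end{proof}

The same argument shows that the auxiliary profile can be omitted from \cite[Theorem 1.6]{BDP}: if $1\in E$, the whole power saturation of $E$ is realizable.

\subsection{Parabolic equation}
\begin{proof}[Proof of Theorem \ref{th:control}(2) for \eqref{P}]
Here $V,V^p\in E$. Let
\[\mathcal B=\{b\in C^\infty(M):b\,\sH\subset\sH\}.\]
This is a closed unital algebra, so it is stable under composition with smooth functions.

For $\psi\in\sH$, Lemma \ref{lem:kicks}(a) gives $N(V)-N(V+\gamma\psi)\in\sC$. Dividing by $|\gamma|$ and letting $\gamma\to0^\pm$, we find $V^{p-1}\psi\in\sH$. Thus $V^{p-1}\in\mathcal B$. It follows that $\cF\subset\mathcal B$ and $V^{-1}\in\mathcal B$. Hence $1\in\sH$ and $\mathcal B\subset\sH$.

Let $b\in\mathcal B$ be positive, and put $\varphi=(C+\log b)^{1/(p-1)}\in\mathcal B$, with $C$ large. Conjugating the translation by $\xi$ with $\Psi_{\varphi,1}$ gives the translation by $e^Cb\,\xi$. Therefore
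\begin{equation}\label{eq:positive}
b\,\sC\subset\sC\qquad\text{for every positive }b\in\mathcal B.
\end{equation}

Next we claim that
\begin{equation}\label{eq:drift}
-\big(Ay+N(y)\big)\in\sC\qquad\text{for every }y=y_*+\psi,\ \psi\in\sH.
\end{equation}
Starting from $u_0$, apply $\Psi_{1,-\log\delta}$ and translate by $\psi$. This leads to $y+\delta(u_0-y_*)$. Evolve freely for a time $\ell\delta$, with $\ell>0$, and write $u=y+\delta w$. Then
\[Lw=-\delta^{-1}\big(Ay+N(y+\delta w)\big),\qquad w(0)=u_0-y_*.\]
By Lemma \ref{lem:limit}, $w(\ell\delta)\to u_0-y_*-\ell(Ay+N(y))$. Translating by $-\psi$ and applying $\Psi_{1,\log\delta}$ leads to $y_*+w(\ell\delta)$. This proves \eqref{eq:drift}.

Now let $\varphi\in\mathcal B$ and $\psi\in\sH$, and put $\Theta=\varphi/\mu+\theta$. For each $\theta$, we have $\cos\Theta\in\mathcal B$. By \eqref{eq:positive} and \eqref{eq:drift}, the closed convex cone $\sC$ contains
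\[-\mu^{2n}\Big\langle(2+\cos\Theta)\big[A(y_*+\psi\cos\Theta)+N(y_*+\psi\cos\Theta)\big]\Big\rangle.\]
After expanding $A$ by the chain rule, the average in $\theta$ removes all dependence on $\varphi/\mu$. What remains is a polynomial in $\mu$ with smooth coefficients, whose value at $\mu=0$ is $-\frac a2|\nabla\varphi|^{2n}\psi$. Since $\psi$ can be replaced by $-\psi$, we conclude that $|\nabla\varphi|^{2n}\in\mathcal B$.

Consequently, $\mathcal B$ satisfies (S1) and (S2). Proposition \ref{prop:regular} gives $C_c^\infty(\Omega_V)\subset\mathcal B\subset\sH$. By Lemma \ref{lem:kicks}(b) and Proposition \ref{prop:critical}, $\sH=C^\infty(M)$. We conclude by Lemma \ref{lem:kicks}(c).
\end{proof}

\begin{remark}\label{rem:even}
For even $p$, neither \eqref{KG} nor \eqref{P} is STAC with controls in $\R V$ if $V$ changes sign. Replacing $u$ by $-u$ if necessary, assume $\kappa>0$. Choose a smooth $\phi>0$ with $\int\phi V=0$. Then
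\[\frac{d^m}{dt^m}\int_Mu\phi=-\int_M\big(uA\phi+\kappa u^p\phi\big)\le C,\]
with $C$ independent of the control. So every solution starting from $0$ satisfies $\int u(T)\phi\le CT^m$.
\end{remark}

\begin{thebibliography}{BDP26b}
\bibitem[Aey81]{Aeyels} D. Aeyels, \emph{Generic observability of differentiable systems}, SIAM J. Control Optim. 19 (1981).
\bibitem[AS05]{AS05} A. Agrachev and A. Sarychev, \emph{Navier--Stokes equations: controllability by means of low modes forcing}, J. Math. Fluid Mech. 7 (2005).
\bibitem[AS06]{AS06} A. Agrachev and A. Sarychev, \emph{Controllability of 2D Euler and Navier--Stokes equations by degenerate forcing}, Comm. Math. Phys. 265 (2006).
\bibitem[BDP26a]{BDP} R. Buffe, A. Duca and H. Parada, \emph{Saturation on compact manifolds via Stone--Weierstrass type theorem, and forced nonlinear PDEs}, arXiv:2610.29914.
\bibitem[BDP26b]{BDPb} R. Buffe, A. Duca and H. Parada, \emph{Saturating spaces for the squared-gradient nonlinearity on compact Riemannian manifolds via Nash embeddings}, arXiv:2610.29952.
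\bibitem[BLP78]{BLP} A. Bensoussan, J.-L. Lions and G. Papanicolaou, \emph{Asymptotic Analysis for Periodic Structures}, North-Holland, 1978.
\bibitem[BP26]{BP} K. Beauchard and E. Pozzoli, \emph{Small-time controllability of affine systems and quadratic Lie brackets}, arXiv:2611.02293.
\bibitem[DN25]{DN} A. Duca and V. Nersesyan, \emph{Bilinear control and growth of Sobolev norms for the nonlinear Schr\"odinger equation}, J. Eur. Math. Soc. 27 (2025).
\bibitem[GHM18]{GHM} N. Glatt-Holtz, D. Herzog and J. Mattingly, \emph{Scaling and saturation in infinite-dimensional control problems with applications to stochastic partial differential equations}, Ann. PDE 4 (2018).
\bibitem[Gri67]{Grisvard} P. Grisvard, \emph{Caract\'erisation de quelques espaces d'interpolation}, Arch. Rational Mech. Anal. 25 (1967).
\bibitem[HM11]{HM} M. Hairer and J. Mattingly, \emph{A theory of hypoellipticity and unique ergodicity for semilinear stochastic PDEs}, Electron. J. Probab. 16 (2011).
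\bibitem[JK85]{JK} V. Jurdjevic and I. Kupka, \emph{Polynomial control systems}, Math. Ann. 272 (1985).
\bibitem[Nac49]{Nachbin} L. Nachbin, \emph{Sur les alg\`ebres denses de fonctions diff\'erentiables sur une vari\'et\'e}, C. R. Acad. Sci. Paris 228 (1949).
\bibitem[Ner21]{Ner} V. Nersesyan, \emph{Approximate controllability of nonlinear parabolic PDEs in arbitrary space dimension}, Math. Control Relat. Fields 11 (2021).
\bibitem[Sar12]{Sar} A. Sarychev, \emph{Controllability of the cubic Schr\"odinger equation via a low-dimensional source term}, Math. Control Relat. Fields 2 (2012).
\bibitem[See72]{Seeley} R. Seeley, \emph{Interpolation in $L^p$ with boundary conditions}, Studia Math. 44 (1972).
\bibitem[Shi18]{Shi} A. Shirikyan, \emph{Control theory for the Burgers equation: Agrachev--Sarychev approach}, Pure Appl. Funct. Anal. 3 (2018).
\bibitem[Tak81]{Takens} F. Takens, \emph{Detecting strange attractors in turbulence}, Lecture Notes in Math. 898, Springer, 1981.
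\bibitem[Tay11]{Taylor} M. Taylor, \emph{Partial Differential Equations III: Nonlinear Equations}, 2nd ed., Springer, 2011.
\end{thebibliography}
\end{document}
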